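\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{center}
\LARGE\bf The character formula for a tridiagonal pair
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider two diagonalizable linear maps $A,A^*$ on a nonzero finite-dimensional vector space $V$ over a field $\K$. They form a \emph{tridiagonal pair} if each acts in a block tridiagonal way on the suitably ordered eigenspaces of the other, and their only common invariant subspaces are $0$ and $V$. Write $\{E^*_i\}_{i=0}^d$ for the projections onto the eigenspaces of $A^*$, write $\rho_i$ for the rank of $E^*_i$, and let $\cT$ be the algebra generated by $A,A^*$. Nomura and Terwilliger showed that $E^*_0\cT E^*_0$ is a field. We determine the dimension of $E^*_i\cT E^*_0$ over this field for every $i$. The result is that
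\[
 \sum_{i=0}^d\rho_i\lambda^i=\rho_0\prod_{p=1}^n(1+\lambda+\cdots+\lambda^{\ell_p})
\]
for certain positive integers $\ell_p$. This proves a conjecture of Ito, Tanabe and Terwilliger, with no restriction on the field or the eigenvalues. For $\K$ algebraically closed we also show that every tridiagonal pair has an explicit tensor product form, and that every partition $\ell_1,\ldots,\ell_n$ of $d$ occurs for the given eigenvalues.
\end{abstract}

\section{Tridiagonal pairs}

In this paper $\K$ is a field, $V$ is a nonzero finite-dimensional vector space over $\K$, and $\lambda$ is an indeterminate.

\begin{definition}[\cite{ITT}]\label{def:pair}
Elements $A,A^*\in{\rm End}(V)$ form a \emph{tridiagonal pair} if the following conditions hold.
\begin{itemize}
\item[(i)] Both maps are diagonalizable.
\item[(ii)] The eigenspaces of $A$ can be listed as $\{V_i\}_{i=0}^d$ so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
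\item[(iii)] The eigenspaces of $A^*$ can be listed as $\{V^*_i\}_{i=0}^{d'}$ so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item[(iv)] The only subspaces invariant under both maps are $0$ and $V$.
\end{itemize}
A space whose index is out of range is understood to be zero. The star is a label and does not indicate an adjoint.
\end{definition}

It is shown in \cite[Lemma 4.5, Corollary 5.7]{ITT} that $d'=d$ and that $V_i$, $V^*_i$, $V_{d-i}$ have a common dimension $\rho_i$. The integer $d$ is the \emph{diameter} and the sequence $\{\rho_i\}_{i=0}^d$ is the \emph{shape}. The pairs of shape $(1,\ldots,1)$ are the \emph{Leonard pairs}. The introductions of \cite{INT,IT:aug} survey the subject.

\section{Tridiagonal systems}

It is useful to keep track of the orderings in Definition \ref{def:pair}. Let $E_i$ be the projection onto $V_i$ along the other eigenspaces of $A$, and define $E^*_i$ similarly. The sequence
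\[
 \Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)
\]
is called a \emph{tridiagonal system}.

\begin{notation}\label{notation}
Fix a tridiagonal system $\Phi$ on $V$. Write $\theta_i$ for the eigenvalue of $A$ on $V_i$ and $\theta^*_i$ for that of $A^*$ on $V^*_i$. Put $\tau_i=(\lambda-\theta_0)\cdots(\lambda-\theta_{i-1})$. Let $\cD$, $\cD^*$, $\cT$ be the algebras generated by $A$, by $A^*$, and by both. Using \cite[Theorem 11.1]{ITT}, fix $\beta\in\K$ such that
\[
 \frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}
 =\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}=\beta+1
 \qquad(2\le i\le d-1).
\]
A sequence $a=\{a_i\}_{i\in\Z}$ is called \emph{recurrent} if $a_{i-1}-\beta a_i+a_{i+1}=0$ for all $i$.
\end{notation}

The main theorem of Nomura and Terwilliger in \cite{NT:towards} says that the elements of $E^*_0\cD E^*_0$ commute, and that $E^*_0\cD\cD^*\cD E^*_0$ and $E^*_0\cD E^*_0\cD E^*_0$ have the same span. In \cite{NT:structure} they went on to prove that $E^*_0\cT E^*_0$ is a field, so that $\rho_0=1$ when $\K$ is algebraically closed. Ito, Nomura and Terwilliger \cite{INT} then classified the tridiagonal systems over such fields by their eigenvalues and the action of $E^*_0\cD E^*_0$. That classification does not give the dimension of $V$, or of the spaces $E^*_i\cT E^*_0$ with $0<i<d$. For these one has the bound $\rho_i\le\rho_0\binom di$ of \cite{NT:shape}, and the following conjectured \emph{character formula}.

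\begin{conjecture}[{\cite[Conjecture 13.7]{ITT}, \cite[Conjecture 14.1]{IT:Krawt}}]\label{conj}
The polynomial $\rho_0^{-1}\sum_i\rho_i\lambda^i$ is a product of polynomials of the form $1+\lambda+\cdots+\lambda^\ell$.
\end{conjecture}

Write $\beta=q^2+q^{-2}$. For $\K=\mathbb C$ and $q$ not a root of unity, Ito and Terwilliger \cite{IT:aug} realized every tridiagonal pair on a tensor product of evaluation modules, and the conjecture follows in that case. For Krawtchouk type in characteristic $0$ see \cite{Ha,IT:Krawt}. For $\K=\mathbb C$ and $\beta=2$, a family of pairs in tensor product form, due to Ito, is studied in \cite{CGT}, and Ito and Sato \cite{IS} obtained such a form for every pair of shape $(1,2,\ldots,2,1)$. The corresponding statement for other shapes, and Conjecture \ref{conj}, are recorded as open in \cite{CGT}. Our main result covers every $\beta$ and every characteristic.

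\begin{theorem}\label{thm:main}
In the setting of Notation \ref{notation}, there are positive integers $\ell_1,\ldots,\ell_n$ with sum $d$ for which {\rm(i)} and {\rm(ii)} hold, and the converse {\rm(iii)} holds as well.
\begin{itemize}
\item[\rm(i)] The dimension of $E^*_i\cT E^*_0$ over the field $E^*_0\cT E^*_0$ is $\rho_i/\rho_0$, and
\begin{equation}\label{eq:char}
 \sum_{i=0}^d\rho_i\lambda^i=\rho_0\prod_{p=1}^n(1+\lambda+\cdots+\lambda^{\ell_p}).
\end{equation}
\item[\rm(ii)] Suppose $\K$ is algebraically closed. There are recurrent sequences $a^p,b^p$ $(1\le p\le n)$ and a basis $\{v_{\bf k}\}$ for $V$, indexed by ${\bf k}=(k_1,\ldots,k_n)$ with $0\le k_p\le\ell_p$, such that
\begin{align*}
 Av_{\bf k}&=\theta_{|{\bf k}|}v_{\bf k}
   +\sum_{p=1}^n\Bigl(\sum_{h=0}^{k_p}a^p_{k_1+\cdots+k_{p-1}+h}\Bigr)v_{{\bf k}+{\bf e}_p},\\
 A^*v_{\bf k}&=\theta^*_{|{\bf k}|}v_{\bf k}
   +\sum_{p=1}^n\Bigl(\sum_{h=0}^{\ell_p-k_p}b^p_{k_1+\cdots+k_{p-1}-h}\Bigr)v_{{\bf k}-{\bf e}_p}.
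\end{align*}
Here $|{\bf k}|=\sum_pk_p$, the ${\bf e}_p$ are the unit vectors, and $v_{\bf k}=0$ for $\bf k$ out of range.
\item[\rm(iii)] Suppose $\K$ is algebraically closed. Every partition $\ell_1,\ldots,\ell_n$ of $d$ occurs in \eqref{eq:char} for some tridiagonal system with the same $\theta_i,\theta^*_i$ as $\Phi$.
\end{itemize}
\end{theorem}

The proof is completed in Section 11. In Sections 3--7 we model $\Phi$ on a space of dimension $2^d$, whose parameters are $d$ points of a conic. In Section 8 we group these points into strings. This defines the $\ell_p$ and bounds $\rho_i$ from above. In Section 9 we bound $\rho_i$ from below by a rank attached to Tsuchiya's determinant \cite{Ts}. In Section 10 we compute that rank by means of a complete intersection, and find that the two bounds agree.

We start from two known results.

\begin{lemma}[{\cite[Theorem 2.6]{NT:structure}}]\label{lem:T}
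Let $T$ be the $\K$-algebra generated by two families $\{e_i\}_{i=0}^d$, $\{e^*_i\}_{i=0}^d$, each consisting of orthogonal idempotents with sum $1$, subject to
\[
 e^*_i{\sf a}^ke^*_j=0,\qquad e_i{\sf a}^{*k}e_j=0\qquad(0\le k<|i-j|),
\]
where ${\sf a}=\sum\theta_ie_i$ and ${\sf a}^*=\sum\theta^*_ie^*_i$. Then $e^*_0Te^*_0$ is commutative, and it is generated by the elements $e^*_0\tau_i({\sf a})e^*_0$ $(1\le i\le d)$.
\end{lemma}

The space $V$ is an irreducible $T$-module. If $\rho_0=1$, the \emph{split sequence} $\{\zeta_i\}_{i=0}^d$ of $\Phi$ is defined by
\begin{equation}\label{eq:zeta}
 (\theta^*_0-\theta^*_1)\cdots(\theta^*_0-\theta^*_i)\,E^*_0\tau_i(A)E^*_0=\zeta_iE^*_0.
\end{equation}

\begin{lemma}[{\cite[Theorem 3.1]{INT}}]\label{lem:INT}
Suppose $\K$ is algebraically closed. Scalars $\zeta_0=1,\zeta_1,\ldots,\zeta_d$ form the split sequence of a tridiagonal system with the given $\theta_i,\theta^*_i$ if and only if
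\begin{equation}\label{eq:ineq}
 \zeta_d\ne0,\qquad
 \sum_{i=0}^d\zeta_i\prod_{h=i+1}^d(\theta_0-\theta_h)(\theta^*_0-\theta^*_h)\ne0.
\end{equation}
\end{lemma}

\emph{In Sections 3--10 we assume that $\K$ is algebraically closed and $d\ge2$.}

\section{The function $\phi$}

In this section we express $\rho_i$ as the rank of a matrix that can be computed outside $V$.

\begin{definition}
A \emph{ladder} is a finite-dimensional graded space $M=M_0\oplus\cdots\oplus M_d$ with a basis vector $v_0$ for $M_0$ and linear maps $R,L$ of degrees $1,-1$. Let $\pi$ be the linear functional giving the coefficient of $v_0$. For a word $w$ in $R,L$ put $\phi_M(w)=\pi(wv_0)$. Let $\Gamma_i(M)$ be the matrix with entries $\phi_M(w'w)$, where $w$ and $w'$ range over the words of degree $i$ and $-i$. The \emph{split sequence} of $M$ is $\{\phi_M(L^iR^i)\}_{i=0}^d$.
\end{definition}

On a ladder we let $A$ and $A^*$ act on $M_i$ as $R+\theta_i$ and $L+\theta^*_i$. These maps are diagonalizable, and we again write $E_i,E^*_i$ for their spectral projections. By triangularity,
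\begin{equation}\label{eq:flag}
 E^*_0M=M_0,\qquad E_iM+\cdots+E_dM=M_i+\cdots+M_d .
\end{equation}
In particular $\dim E_0M=1$ and $\pi E_0=\pi$. We have $\tau_i(A)v_0=R^iv_0$, and $E^*_0L=(\theta^*_0-\theta^*_i)E^*_0$ on $M_i$. Hence the split sequence of $M$ satisfies \eqref{eq:zeta}.

By \cite[Theorem 4.6, Corollary 5.7]{ITT}, the split decomposition
\[
 U_i=(V^*_0+\cdots+V^*_i)\cap(V_i+\cdots+V_d)
\]
makes $V$ into a ladder that has the given $A,A^*$ and satisfies $\dim U_i=\rho_i$.

\begin{lemma}\label{lem:phi}
The following hold.
\begin{itemize}
\item[\rm(i)] The matrix $\Gamma_i(V)$ has rank $\rho_i$.
\item[\rm(ii)] Let $M$ be a ladder with the same split sequence as $V$, on which the $E_i,E^*_i$ satisfy the relations of $T$. Then $\phi_M=\phi_V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): By irreducibility the vectors $wv_0$ span $V$ and the functionals $\pi w'$ span its dual.

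(ii): By Lemma \ref{lem:T} and \eqref{eq:zeta}, the algebra $e^*_0Te^*_0$ acts on $M_0$ and $U_0$ by the same character. Put $N=\{v\in Tv_0\mid e^*_0Tv=0\}\subseteq M$. For $x\in T$, we have $xv_0\in N$ exactly when this character vanishes on $e^*_0Txe^*_0$, and this happens exactly when $xv_0=0$ in $V$. Thus $Tv_0/N\cong V$. Since $e_0V\neq0$ and $\dim e_0M=1$, we get $e_0N=0$. So $\pi$ descends to a functional on $V$ with $\pi e_0=\pi$ and $\pi(v_0)=1$, which must be the functional $\pi$ of $V$. Finally, replace each letter of $w$ by $A-\theta_i$ or $A^*-\theta^*_i$, according to the degree $i$ on which it acts. This gives $x\in T$ such that $wv_0=xv_0$ in both ladders.
\end{proof}

\section{Some sequences}

If $a,b$ are recurrent, then $a_ib_k-a_{i-1}b_{k-1}$ depends only on $i+k$, and it is recurrent as a function of $i+k$. The differences $\delta_i=\theta_{i+1}-\theta_i$ and $\delta^*_i=\theta^*_{i+1}-\theta^*_i$ extend uniquely to recurrent sequences, and we extend $\theta_i,\theta^*_i$ to $i\in\Z$ accordingly. Define $\eps_m,\omega_m$ $(m\in\Z)$ by
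\[
 \eps_{i+k-d}=\delta_{i-1}\delta^*_{k-1}-\delta_i\delta^*_k,\qquad
 \omega_m-\omega_{m-1}=\eps_m,\qquad\omega_0=0 .
\]
The scalar $\gamma=\omega_{m-1}-\beta\omega_m+\omega_{m+1}$ is independent of $m$. Put
\[
 Q(y,z)=y^2-\beta yz+z^2-\gamma(y+z)-\varrho,
\]
with $\varrho$ chosen so that $Q(\omega_0,\omega_1)=0$.

\begin{definition}
An \emph{edge} is an unordered pair $\{y,z\}$ of scalars, possibly equal, with $Q(y,z)=0$. A \emph{track} is a sequence $\{c_m\}_{m\in\Z}$ with $Q(c_0,c_1)=0$ and $c_{m-1}-\beta c_m+c_{m+1}=\gamma$ for all $m$. For $\ell\ge1$, the edges $\{c_{m-1},c_m\}$ $(1\le m\le\ell)$ of a track form a \emph{string} of length $\ell$ with \emph{vertices} $c_0,\ldots,c_\ell$.
\end{definition}

The affine map $(y,z)\mapsto(z,\beta z+\gamma-y)$ preserves $Q$. So every track, and in particular $\{\omega_m\}$, satisfies
\begin{equation}\label{eq:nbrs}
 Q(c_m,z)=(z-c_{m-1})(z-c_{m+1}).
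\end{equation}

\begin{definition}
A \emph{link of level $j$} is a pair $(a,b)$ of recurrent sequences, both zero or both nonzero, such that
\begin{equation}\label{eq:link}
 a_ib_k-a_{i-1}b_{k-1}=\eps_{i+k-j}\qquad(i,k\in\Z).
\end{equation}
Its \emph{parameter} is $\xi=a_0b_0$. Its first and second \emph{endpoints} are
\[
 y=\omega_{1-j}-a_0(b_0+b_1),\qquad z=\omega_{1-j}-(a_0+a_1)b_0 .
\]
\end{definition}

For instance, $a_i=\delta_i$ and $b_i=-\delta^*_{i+d-j}$ give a link of level $j$, which we call \emph{standard}. It is enough to impose \eqref{eq:link} for $i+k=1,2$, so \eqref{eq:link} is equivalent to
\begin{equation}\label{eq:factor}
 (a_0+a_1\lambda)(b_0+b_1\lambda)=\xi+(\beta\xi+\eps_{1-j})\lambda+(\xi+\eps_{2-j})\lambda^2.
\end{equation}
Therefore each $\xi\in\K$ is the parameter of a link of level $j$. This link is unique up to \emph{rescaling} $(a,b)\mapsto(xa,x^{-1}b)$ and exchanging $a,b$. The exchange reverses the endpoints. From \eqref{eq:factor} we obtain
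\begin{align}
 (a_0+a_1)(b_0+b_1)&=(\beta+2)\xi+\omega_{2-j}-\omega_{-j},\label{eq:two}\\
 y+z&=\omega_{1-j}+\omega_{-j}-(\beta+2)\xi,\label{eq:sum}\\
 (y-\omega_{1-j})(z-\omega_{1-j})&=\xi\bigl((\beta+2)\xi+\omega_{2-j}-\omega_{-j}\bigr).\label{eq:prod}
\end{align}

\begin{lemma}\label{lem:edges}
The endpoints of a link form an edge. Moreover the following hold for every level $j$.
\begin{itemize}
\item[\rm(i)] If $\beta\ne-2$, then $\xi\mapsto\{y,z\}$ is a bijection from $\K$ to the set of edges.
\item[\rm(ii)] If $\beta=-2$, then $\omega_{2-j}\ne\omega_{-j}$. The edges fall into two classes, called odd and even, which alternate along each track. The map $\xi\mapsto\{y,z\}$ is a bijection from $\K$ to the class having the parity of $j$.
\item[\rm(iii)] Let $(a,b)$ be a link of level $j$, and let $\{c_m\}$ be the track with $c_0=y$, $c_1=z$. Then $(a,\{b_{k-m}\}_{k\in\Z})$ is a link of level $j+m$ with endpoints $c_m,c_{m+1}$.
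\end{itemize}
\end{lemma}

\begin{proof}
The expression $Q(y,z)+(\beta+2)(y-\omega_{1-j})(z-\omega_{1-j})$ is a polynomial in $y+z$. Evaluating it at $y=\omega_{1-j}$ by \eqref{eq:nbrs}, we find that it equals
\[
 (y+z-\omega_{1-j}-\omega_{-j})(y+z-\omega_{1-j}-\omega_{2-j}).
\]
Together with \eqref{eq:sum} and \eqref{eq:prod}, this gives the first assertion and (i).

(ii): Here $\delta^*_k+\delta^*_{k+1}$ changes sign when $k$ increases by $1$. So \eqref{eq:two}, applied to the standard link, gives $\omega_{2-j}-\omega_{-j}=\pm(\theta_2-\theta_0)(\theta^*_2-\theta^*_0)\ne0$. Thus $Q=0$ says that $y+z$ takes one of two distinct values, whose sum is $\gamma$. These values alternate along a track. We assign the parity of $j$ to the value $\omega_{1-j}+\omega_{-j}$. The bijection comes from \eqref{eq:prod}.

(iii): By \eqref{eq:link} we have $z=\omega_{-j}-a_0(b_{-1}+b_0)$. Hence $c_m=\omega_{1-j-m}-a_0(b_{-m}+b_{1-m})$, and the claim follows.
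\end{proof}

\section{The space $M$}

A \emph{chain} of length $j$ is a list of links of levels $1,\ldots,j$. The length is $d$ unless another is specified.

\begin{definition}\label{def:M}
Give $\K^2$ a basis $u_0,u_1$ of degrees $0,1$. For a chain we define ladders $M^{(j)}$ as follows. Let $M^{(0)}=\K$ and $M^{(j)}=M^{(j-1)}\ot\K^2$, with $v_0=u_0\ot\cdots\ot u_0$. If $(a,b)$ is the $j$th link and $v\in M^{(j-1)}_i$, put
\begin{align*}
 R(v\ot u_0)&=Rv\ot u_0+a_iv\ot u_1,& R(v\ot u_1)&=Rv\ot u_1,\\
 L(v\ot u_1)&=Lv\ot u_1+b_iv\ot u_0,& L(v\ot u_0)&=Lv\ot u_0.
\end{align*}
The \emph{ladder of the chain} is the last of these, and is denoted by $M$. The split sequence of the chain is that of $M$.
\end{definition}

Rescaling a link does not change $M$ up to isomorphism. For $v\in M_i^{(j-1)}$ we have
\begin{equation}\label{eq:Rm}
 R^m(v\ot u_0)=R^mv\ot u_0+(a_i+\cdots+a_{i+m-1})R^{m-1}v\ot u_1 .
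\end{equation}
This and the analogous formula for $L^m$ show that the split sequences of the $M^{(j)}$ satisfy
\begin{equation}\label{eq:zetarec}
 \zeta^{(j)}_i=\zeta^{(j-1)}_i+f_{ij}(\xi)\zeta^{(j-1)}_{i-1},\qquad
 f_{ij}(\xi)=(a_0+\cdots+a_{i-1})(b_0+\cdots+b_{i-1}).
\end{equation}
By \eqref{eq:factor}, $f_{ij}$ is a polynomial of degree at most $1$ in the parameter $\xi$, and $f_{1j}=\xi$. For $1\le i\le j\le d$ it is nonzero, since at the standard link it takes the value
\begin{equation}\label{eq:fstd}
 -(\theta_i-\theta_0)(\theta^*_{d-j+i}-\theta^*_{d-j}).
\end{equation}

\begin{proposition}\label{prop:onto}
For $0\le j\le d$, any scalars $\zeta_0=1,\zeta_1,\ldots,\zeta_j$ occur as $\zeta^{(j)}_0,\ldots,\zeta_j^{(j)}$ for a chain of length $j$.
\end{proposition}

\begin{proof}
We use induction on $j$. Given $\xi$, solve \eqref{eq:zetarec} successively for the $\zeta^{(j-1)}_i$. The only constraint is $\zeta^{(j-1)}_j=0$, which says that $\xi$ is a root of
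\begin{equation}\label{eq:P}
 P_j=\sum_{i=0}^j(-1)^{j-i}\zeta_i\,f_{i+1,j}\cdots f_{jj}.
\end{equation}
The term $i=0$ has positive degree, larger than that of the other terms. So a root exists.
\end{proof}

The polynomial $P_d$ is a version of the Drinfel'd polynomial of \cite{IT:Drin}. The next relation is the one satisfied by the raising and lowering maps of a tridiagonal pair \cite{ITT}. A similar induction for $\beta=2$ appears in \cite{CGT}.

\begin{lemma}\label{lem:cubic}
On $M^{(j)}_i$,
\[
 R^3L-(\beta+1)R^2LR+(\beta+1)RLR^2-LR^3=(\beta+1)\eps_{2i+2-j}R^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Take $v\in M^{(j-1)}_i$ and write $L=L\ot I+L'$. We evaluate the left side by means of \eqref{eq:Rm} and $a_{h-1}+a_h+a_{h+1}=(\beta+1)a_h$. The part containing $L\ot I$ sends $v\ot u_k$ to $(\beta+1)\eps_{2i+3-j}R^2v\ot u_k$, because for $k=0$ the terms in $R^2Lv\ot u_1$, $RLRv\ot u_1$, $LR^2v\ot u_1$ cancel. The part containing $L'$ is $\beta+1$ times the map
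\begin{align*}
 v\ot u_0&\mapsto(a_{i+1}b_{i+1}-a_ib_i-a_{i+1}b_{i+2}+a_ib_{i+1})R^2v\ot u_0\\
 &\qquad+(a_{i+1}b_{i+1}-a_ib_i)(a_i+a_{i+1})Rv\ot u_1,\\
 v\ot u_1&\mapsto(a_{i+2}b_{i+2}-a_{i+1}b_{i+1}-a_{i+2}b_{i+1}+a_{i+1}b_i)R^2v\ot u_1.
\end{align*}
Add the two parts and apply \eqref{eq:link}.
\end{proof}

\section{The field $\F$}

As in \cite{INT}, we will obtain information about arbitrary eigenvalues from generic ones. We do this with a valuation.

\begin{notation}\label{not:F}
Let $\F$ be an algebraic closure of the Laurent series field $\K((\varpi))$. Let $\cO$ be its valuation ring; the residue field is $\K$. A bar denotes reduction to $\K$, and a \emph{lift} is a preimage in $\cO$. Since $\K((\varpi))$ has infinite transcendence degree over $\K$, we may choose lifts $\tilde\beta,\tilde\delta_0,\tilde\delta_1,\tilde\delta^*_0,\tilde\delta^*_1\in\K[[\varpi]]$ that are algebraically independent over $\K$. With $\tilde\theta_0=\theta_0$ and $\tilde\theta^*_0=\theta^*_0$, they determine lifts $\tilde\theta_i,\tilde\theta^*_i,\tilde\eps_m,\tilde\omega_m,\tilde Q$. Sections 4 and 5 apply over $\F$ to these data.

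From now on $q\in\F$ satisfies $\tilde\beta=q^2+q^{-2}$, and $[x]$ means $x-x^{-1}$. Each of $\tilde\delta_i,\tilde\delta^*_i$ is a combination of $q^{2i},q^{-2i}$, and $q$ together with the four coefficients is algebraically independent over $\K$. Hence the $\tilde\theta_i$ $(i\in\Z)$ are distinct, as are the $\tilde\theta^*_i$, and there are nonzero $\mu,\kappa\in\F$ with
\[
 \tilde\eps_m=\mu^2[q^2][\kappa^2q^{2m}]\qquad(m\in\Z).
\]
\end{notation}

\begin{lemma}\label{lem:lift}
Let $(a,b)$ be a link over $\K$ with level $j$ and parameter $\xi$.
\begin{itemize}
\item[\rm(i)] Every lift $\tilde\xi$ of $\xi$ is the parameter of a link that lifts $(a,b)$.
\item[\rm(ii)] Every edge over $\F$ that lifts the edge of $(a,b)$ is the edge of a link that lifts $(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Over $\F$ the right side of \eqref{eq:factor} is nonzero. By Gauss's lemma it equals $x\,l_1l_2$, where $x\in\cO$ and $l_1,l_2\in\cO[\lambda]$ have degree at most $1$ and nonzero reduction. If $a=b=0$ then $\bar x=0$, and we use the factors $\sqrt x\,l_1,\sqrt x\,l_2$. Otherwise $x$ is a unit, and unique factorization over $\K$ lets us order and rescale the factors as required.

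(ii): By Lemma \ref{lem:edges}(i) over $\F$, the lifted edge has a parameter $\tilde\xi\in\F$ at level $j$. It suffices to show that $\tilde\xi$ lifts $\xi$. For $\beta\ne-2$ this follows from \eqref{eq:sum}. For $\beta=-2$, equation \eqref{eq:sum} shows that $(\tilde\beta+2)\tilde\xi$ lifts $0$. The last factor in \eqref{eq:prod} is then a unit lifting $\omega_{2-j}-\omega_{-j}$, and so $\tilde\xi$ lifts $\xi$.
\end{proof}

\begin{proposition}\label{prop:Tmod}
If a chain over $\K$ has the same split sequence as $\Phi$, then its ladder satisfies $\phi_M=\phi_V$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:phi}(ii) it suffices to show $E_kA^*E_i=0=E^*_kAE^*_i$ on $M$ for $|k-i|>1$. Lift the chain. The spectral projections then have entries in $\cO$, so we may work over $\F$; we omit the tildes. Just as for \eqref{eq:nbrs}, there are $\gamma',\varrho'$ such that
\[
 (\lambda-\theta_{i-1})(\lambda-\theta_{i+1})=\lambda^2-\beta\lambda\theta_i+\theta_i^2-\gamma'(\lambda+\theta_i)-\varrho'\qquad(i\in\Z).
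\]
Let $\Psi$ be the commutator of $A$ with
\[
 A^2A^*-\beta AA^*A+A^*A^2-\gamma'(AA^*+A^*A)-\varrho'A^*.
\]
Then
\begin{equation}\label{eq:Psi}
 E_k\Psi E_i=(\theta_k-\theta_{i-1})(\theta_k-\theta_i)(\theta_k-\theta_{i+1})E_kA^*E_i .
\end{equation}
By \eqref{eq:flag} we have $E_kA^*E_i=0$ for $k<i-1$. So \eqref{eq:Psi} vanishes for $k\le i+1$, and it follows that $\Psi M_i\subseteq M_{i+2}+M_{i+3}$. On $M_i$, the component of $\Psi$ of degree $3$ is
\[
 \bigl(\theta^*_i-(\beta+1)\theta^*_{i+1}+(\beta+1)\theta^*_{i+2}-\theta^*_{i+3}\bigr)R^3=0.
\]
Using $\gamma'=\theta_i-\beta\theta_{i+1}+\theta_{i+2}$, the component of degree $2$ is
\[
 R^3L-(\beta+1)(R^2LR-RLR^2)-LR^3+(\beta+1)(\delta_{i+1}\delta^*_{i+1}-\delta_i\delta^*_i)R^2,
\]
which is zero by Lemma \ref{lem:cubic}. Thus $\Psi=0$, and \eqref{eq:Psi} gives $E_kA^*E_i=0$ for $|k-i|>1$.

The transposes of $L,R$ are the maps $R,L$ of the chain with every $(a,b)$ replaced by $(b,a)$. Also $\eps_m$ is symmetric in the two eigenvalue sequences. So the same argument, applied to the transposes of $A^*,A$, gives the remaining relations.
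\end{proof}

\section{Some intertwining maps}

In this section we identify the ladders of chains over $\F$ with those of the six-vertex model with a reflecting end \cite{Sk}. Put
\[
 \nu=\mu^2(q+q^{-1}),\qquad Y(t)=\nu[q\kappa t][t/\kappa].
\]
Then $\tilde\omega_m=Y(\kappa q^m)$, $Y(1/t)=Y(t/q)$, and
\begin{equation}\label{eq:Y}
 Y(s)-Y(t)=\nu[qst][s/t].
\end{equation}
For nonzero $t\in\F$, expanding the brackets shows that
\begin{equation}\label{eq:generic}
 a_i=\mu[\kappa t^{-1}q^{2i-j+1}],\qquad b_i=\mu[\kappa tq^{2i-j+1}]
\end{equation}
is a link of level $j$ with endpoints $Y(t),Y(1/t)$. Its parameter takes every value as $t$ varies, and inverting $t$ exchanges $a,b$. So every link over $\F$ is a rescaling of one of these, and every track over $\F$ has the form $\{Y(tq^{-m})\}$. Write $M(t_1,\ldots,t_j)$ for the ladder of the chain given by $t_1,\ldots,t_j$. We also use this notation for $j=d+1$.

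\begin{definition}
Let $X_j(x)$ act on the tensor factors $j,j+1$ by
\[
 u_k\ot u_k\mapsto[qx]\,u_k\ot u_k,\qquad
 u_k\ot u_l\mapsto[q]\,u_k\ot u_l+[x]\,u_l\ot u_k\quad(k\ne l).
\]
Let $J(x)$ act on the first factor by $u_0\mapsto[\kappa/x]u_0$ and $u_1\mapsto[\kappa x]u_1$.
\end{definition}

\begin{lemma}\label{lem:inter}
The maps
\begin{align*}
 X_j(t_{j+1}/t_j)&:\ M(\ldots,t_j,t_{j+1},\ldots)\to M(\ldots,t_{j+1},t_j,\ldots),\\
 J(t_1)&:\ M(t_1,t_2,\ldots)\to M(1/t_1,t_2,\ldots)
\end{align*}
commute with $R$ and $L$.
\end{lemma}

\begin{proof}
Both maps preserve the degree, so they commute with the terms of $R,L$ coming from the other links. For $J$ the remaining check is immediate. For $X_j$ put $t=t_j$, $t'=t_{j+1}$, $x=t'/t$ and $k=\kappa q^{2i-j+1}$, where $i$ is the degree in the first $j-1$ factors. Commutation with $R$ amounts to the identities
\[
 [qx][k/t']=[q][k/t]+[x][k/(qt')],\qquad
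 [qx][k/(qt)]=[q][k/(qt')]+[x][k/t],
\]
and the same identities with $qk$ in place of $k$. These hold by expansion. The assertion for $L$ follows by transposition, since $X_j(x)$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:sym}
Two chains over $\K$ with the same multiset of edges have the same split sequence.
\end{corollary}

\begin{proof}
The split sequence of $M(t_1,\ldots,t_d)$ consists of Laurent polynomials in the $t_j^2$. For generic $t_j$ the maps of Lemma \ref{lem:inter} multiply $v_0$ by a nonzero scalar. So these Laurent polynomials are invariant under permuting and inverting the $t_j$. An edge over $\F$ determines $t^2$ up to inversion, and this proves the assertion over $\F$. Over $\K$, lift each edge and apply Lemma \ref{lem:lift}(ii) to both chains.
\end{proof}

Fix $M=M(t_1,\ldots,t_d)$. Sklyanin's monodromy matrix
\[
 W(s)=X_d(st_d)\cdots X_1(st_1)\,J(s)\,X_1(s/t_1)\cdots X_d(s/t_d)
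\]
maps $M(t_1,\ldots,t_d,s)$ to $M(t_1,\ldots,t_d,1/s)$, and it commutes with $R,L$ by Lemma \ref{lem:inter}. Define $W_{kl}(s)\in{\rm End}(M)$ by $W(s)(v\ot u_l)=\sum_kW_{kl}(s)v\ot u_k$.

\begin{lemma}[{Tsuchiya \cite[Section 4]{Ts}}]\label{lem:Ts}
Put $h(s,t)=[st][s/t][qst][qs/t]$. The coefficient of $u_1\ot\cdots\ot u_1$ in $W_{01}(s_1)\cdots W_{01}(s_d)v_0$ is, up to a sign depending only on $d$,
\[
 \frac{\prod_i[q][s_i^2][\kappa/t_i]\ \prod_{i,j}h(s_i,t_j)}
      {\prod_{i<j}[s_i/s_j][qs_is_j][t_i/t_j][t_it_j]}\,
 \det\Bigl(\frac1{h(s_i,t_j)}\Bigr)_{i,j=1}^d .
\]
\end{lemma}

In the notation of \cite{Ts}, our $s_j,t_j,q,\kappa$ are $e^{\lambda_j},e^{-\omega_j},e^{-2i\eta},e^{-\xi_-}$. We have combined the two terms of each matrix entry there by $[\kappa/s][st]+[\kappa s][s/t]=[s^2][\kappa/t]$. With denominators cleared, the lemma is an identity of Laurent polynomials over $\Z$, so it holds in every characteristic.

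\begin{lemma}\label{lem:lead}
We have $W_{01}(s)=\mu^{-1}[q]q^{d-1}s^{2d}R+(\text{lower powers of }s)$.
\end{lemma}

\begin{proof}
Follow the last tensor factor as it moves to the first position and back. It changes between $u_0$ and $u_1$ only at a crossing of weight $[q]$. Every other weight, including that of $J(s)$, has degree $1$ in $s$. So the highest power is $s^{2d}$, and it arises from a single change. That change turns some factor $j$ from $u_0$ into $u_1$, either on the way in or on the way out. If the first $j-1$ factors have degree $i$ and $x=\kappa t_j^{-1}q^{2i-j+1}$, the two leading coefficients are $-[q]q^{d-1}x^{-1}$ and $[q]q^{d-1}x$. Now compare with \eqref{eq:generic}.
\end{proof}

\section{The subspace $M'$}

We now define the integers $\ell_p$. The procedure is modelled on the decomposition into $q$-strings in general position \cite{CP,IT:aug}.

\begin{notation}\label{not:strings}
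By Proposition \ref{prop:onto}, choose a chain with the split sequence of $\Phi$. From its multiset of edges remove a longest string contained in it, and repeat until nothing is left. Number the strings $1,\ldots,n$ in the reverse of the order of removal. Let string $p$ have length $\ell_p$, track $\{c^p_m\}$ and vertices $c^p_0,\ldots,c^p_{\ell_p}$. By maximality,
\begin{equation}\label{eq:max}
 \text{for $k<p$, neither $\{c^p_{-1},c^p_0\}$ nor $\{c^p_{\ell_p},c^p_{\ell_p+1}\}$ is an edge of string $k$.}
\end{equation}
Let $m_i$ be the coefficient of $\lambda^i$ in $\prod_p(1+\lambda+\cdots+\lambda^{\ell_p})$.
\end{notation}

\begin{proposition}\label{prop:upper}
There is a ladder $M'$ with $\phi_{M'}=\phi_V$ and $\dim M'_i=m_i$, on which $A,A^*$ act as in Theorem \ref{thm:main}{\rm(ii)} for some ordering of the $\ell_p$. In particular $\rho_i\le m_i$.
\end{proposition}

\begin{proof}
We first rearrange the edges of the chain so that each string occupies a block of consecutive levels. If $\beta\ne-2$, any order is allowed by Lemma \ref{lem:edges}(i). Suppose $\beta=-2$. The number of odd edges exceeds the number of even edges by $0$ or $1$. A string of odd length has an excess of one edge of one parity, and it begins and ends with that parity. A string of even length has no excess, and it can be read so as to begin with either parity. So we list first the strings of odd length, with excess alternately odd and even, and then those of even length, suitably directed. This order is allowed by Lemma \ref{lem:edges}(ii).

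By Lemma \ref{lem:edges}(iii) we may take the links in a block of length $\ell$ to be $(a,\{b_{k-m}\}_k)$ for $0\le m<\ell$. The ladder $M$ of the new chain has $\phi_M=\phi_V$, by Corollary \ref{cor:sym} and Proposition \ref{prop:Tmod}.

Let $v_{\bf k}$ be the sum of the basis tensors that have $k_p$ factors $u_1$ in the $p$th block for every $p$. Consider a basis tensor, and a block preceded by total degree $i$. The coefficient with which $R$ creates the $(h+1)$st factor $u_1$ of that block is $a_{i+h}$. The coefficient with which $L$ creates its $(h+1)$st factor $u_0$ is $b_{i-h}$. Neither depends on the position of the factor. Summing over $h$ gives the formulas of Theorem \ref{thm:main}(ii). Hence the $v_{\bf k}$ span a ladder $M'$ as required. Finally $\rho_i={\rm rank}\,\Gamma_i(M')\le m_i$ by Lemma \ref{lem:phi}(i).
\end{proof}

\section{The polynomial $Z$}

Our remaining task is the inequality $\rho_i\ge m_i$. The following notation is in force in this section and the next.

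\begin{notation}\label{not:lift}
Choose lifts $\tilde c^p_0$ $(1\le p\le n)$ that are algebraically independent over the field generated by $\K$ and the data of Notation \ref{not:F}. Let $\tilde c^p_1$ be a root of $\tilde Q(\tilde c^p_0,z)$ that lifts $c^p_1$. This lifts each track to a track $\tilde c^p_m=Y(x_pq^{-m})$. The $x_p$ are algebraically independent over $\K(q)$, so by \eqref{eq:Y} the scalars $\tilde c^p_m$ $(1\le p\le n,\ m\in\Z)$ are mutually distinct.

By Lemma \ref{lem:lift}(ii), lift the chain of Notation \ref{not:strings} so that its edges are those of the lifted strings. Its ladder is isomorphic to some $M=M(t_1,\ldots,t_d)$. The function $\phi_M$ takes values in $\cO$, and it reduces to $\phi_V$ by Proposition \ref{prop:Tmod}. In the split sequence $\{\tilde\zeta_i\}$ of $M$, the term $\tilde\zeta_d$ is a unit by Lemma \ref{lem:INT}. Put
\[
 \chi=\tilde\zeta_d^{-1}\pi L^d,\qquad
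 B(s)=\frac{\mu\nu^{d-1}}{[q][s^2]}\,W_{01}(s),\qquad
 \psi_j(y)=\bigl(y-Y(t_j)\bigr)\bigl(y-Y(1/t_j)\bigr),
\]
and $\psi=\psi_1\cdots\psi_d$. Note that $\chi R^dv_0=1$ and $\psi_j\in\cO[y]$.
\end{notation}

The lifted edges are distinct, so $[t_i/t_j][t_it_j]\ne0$ for $i\ne j$. By Lemma \ref{lem:Ts} and \eqref{eq:Y},
\begin{equation}\label{eq:BZ}
 \chi B(s_1)\cdots B(s_d)v_0=Z\bigl(Y(s_1),\ldots,Y(s_d)\bigr),
\end{equation}
where $Z(y_1,\ldots,y_d)$ is a scalar multiple of
\begin{equation}\label{eq:det}
 \det\bigl((\psi/\psi_j)(y_i)\bigr)_{i,j=1}^d\Big/\prod_{i<k}(y_i-y_k).
\end{equation}
Thus $Z$ is a symmetric polynomial of degree at most $d-1$ in each variable. By Lemma \ref{lem:lead}, $B(s)/Y(s)^{d-1}$ takes the value $R$ at $s=\infty$. Hence the coefficient of $(y_1\cdots y_d)^{d-1}$ in $Z$ is $1$.

For a polynomial $f(y_1,\ldots,y_d)$, let $\rk_if$ be the rank of its coefficient matrix, with rows indexed by the monomials in the first $d-i$ variables and columns by those in the last $i$. Let $\Lambda$ be the $\cO$-span of the vectors $wv_0$, and let $\Lambda'$ be the $\cO$-span of the functionals $\chi w$, where $w$ runs over the words in $R,L$.

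\begin{lemma}\label{lem:integral}
There is an infinite set $\Xi\subseteq\F$ such that the $Y(s)$ $(s\in\Xi)$ lie in $\cO$ and have distinct reductions, and
\[
 B(s)\Lambda\subseteq\Lambda,\qquad\Lambda'B(s)\subseteq\Lambda'\qquad(s\in\Xi).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: commutation relations.} Let $[s^2]\neq0$ and $y=Y(s)$. Let $(a,b)$ be the link \eqref{eq:generic} with $j=d+1$ and $t=s$. Multiply $W(s)$ by $\mu\nu^{d-1}/([q][s^2])$, so that $W_{01}=B$. Put $C=W_{10}$ and $G_k=b_kW_{00}-a_kW_{11}$ for $k\in\Z$. The maps $B,C,G_k$ have degrees $1,-1,0$. Letting $a,b$ act on $M_i$ as $a_i,b_i$, we have
\[
 W\begin{pmatrix}R&0\\a&R\end{pmatrix}=\begin{pmatrix}R&0\\b&R\end{pmatrix}W,\qquad
 W\begin{pmatrix}L&b\\0&L\end{pmatrix}=\begin{pmatrix}L&a\\0&L\end{pmatrix}W.
\]
Comparing entries, we obtain on $M_i$
\begin{equation}\label{eq:comm}
\begin{aligned}
 BR&=RB,& BL&=LB-G_i,\\
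 CR&=RC+G_i,& CL&=LC,\\
 G_kR&=RG_k-(a_ib_k+a_kb_{i+1})B,\quad& G_kL&=LG_k+(a_{i-1}b_k+a_kb_i)C.
\end{aligned}
\end{equation}
Define scalars $g_k,g'_k,\zeta'$ by $G_kv_0=g_kv_0$, $\chi G_k=g'_k\chi$ and $\chi RL=\zeta'\chi$. By \eqref{eq:link},
\[
 (a_0+a_1)b_1=\tilde\omega_{1-d}-y,\qquad a_{d-1}(b_{d-1}+b_d)=\tilde\omega_{d-2}-y.
\]
Apply $BL=LB-G_1$ to $Rv_0$, and apply $\chi R$ to $BL=LB-G_{d-1}$. Using \eqref{eq:comm} we find
\begin{equation}\label{eq:H}
 (y-H)Bv_0=-g_1Rv_0,\qquad\chi B(y-H')=g'_{d-1}\chi R,
\end{equation}
where $H=LR-\tilde\zeta_1+\tilde\omega_{1-d}$ acts on $M_1$ and $H'=RL-\zeta'+\tilde\omega_{d-2}$ acts on $M_{d-1}$. The maps $H,H'$ are independent of $s$. Their characteristic polynomials lie in $\cO[\lambda]$, because the lifted chain has entries in $\cO$.

\emph{Step 2: the scalar $g_1$.} Taking leading coefficients in \eqref{eq:BZ} shows that $\chi R^{d-1}Bv_0$ is a monic polynomial in $y$. The rational function $\chi R^{d-1}(y-H)^{-1}Rv_0$ has leading term $1/y$. So by \eqref{eq:H} there is a quotient $g$ of coprime monic polynomials such that $-g_1=g(y)$ for all but finitely many $s$. For fixed $s_1,\ldots,s_{d-1}$ we get the identity of rational functions
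\[
 Z\bigl(Y(s_1),\ldots,Y(s_{d-1}),y\bigr)=g(y)\,\chi B(s_1)\cdots B(s_{d-1})(y-H)^{-1}Rv_0 .
\]

We claim that every zero $y_*$ of $g$ lies in $\cO$. If not, then $y_*-H$ is invertible, so $Z(y_1,\ldots,y_{d-1},y_*)=0$ identically. On the other hand the $\psi/\psi_j$ are linearly independent since $Z\ne0$, and they are nonzero at $y_*$ since their roots lie in $\cO$. So the row $((\psi/\psi_j)(y_*))_j$ can be completed by other such rows to a nonsingular matrix. This contradicts \eqref{eq:det}, and proves the claim.

It follows that $g(y)\in\cO$ for all $y\in\cO$ with $\bar y$ outside a finite set. Indeed the numerator lies in $\cO[y]$. For a pole $x$, we have $(y-x)^{-1}\in\cO$ unless $x\in\cO$ and $\bar x=\bar y$.

\emph{Step 3: the choice of $s$.} Consider those $s$ for which $\xi=a_0b_0$ lies in $\cO$. For them all $a_ib_k$ lie in $\cO$ by Lemma \ref{lem:lift}(i), and $\{Y(s),Y(1/s)\}$ reduces to the edge with parameter $\bar\xi$ at level $d+1$. By Lemma \ref{lem:edges}, infinitely many values of $\bar y$ arise. So we can choose an infinite set $\Xi$ of such $s$, with distinct $\bar y$, for which $g_1\in\cO$ and $\det(y-H)$, $\det(y-H')$ are units.

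Let $s\in\Xi$. By Cayley--Hamilton $(y-H)^{-1}\in\cO[H]$, so $Bv_0\in\Lambda$ by \eqref{eq:H}. Since $g_0v_0=LBv_0$ we get $g_0\in\cO$, and since $\{g_k\}$ is recurrent all $g_k$ lie in $\cO$. Also $Cv_0=0$. Now \eqref{eq:comm} and induction on the length of $w$ show that $B,C,G_k$ send every $wv_0$ into $\Lambda$.

In particular $g'_k=\chi G_kR^dv_0\in\cO$. Then $\chi B\in\Lambda'$ by \eqref{eq:H}, and $\chi C=0$. The same induction shows that $B,C,G_k$ preserve $\Lambda'$.
\end{proof}

\begin{proposition}\label{prop:lower}
The coefficients of $Z$ lie in $\cO$. Moreover $\bar Z\ne0$ and $\rk_i\bar Z\le\rho_i$ for $0\le i\le d$.
\end{proposition}

\begin{proof}
Let $s_1,\ldots,s_d\in\Xi$. By Lemma \ref{lem:integral}, the vector $B(s_{d-i+1})\cdots B(s_d)v_0$ is an $\cO$-combination of the $wv_0$ with $w$ of degree $i$. Likewise $\chi B(s_1)\cdots B(s_{d-i})$ is an $\cO$-combination of the $\pi w'$ with $w'$ of degree $-i$. So the values \eqref{eq:BZ} lie in $\cO$, and by Lagrange interpolation so do the coefficients of $Z$. One of these coefficients is $1$. The reduced values form a matrix of rank $\rk_i\bar Z$, which is obtained from $\Gamma_i(V)$ by taking linear combinations of rows and of columns. Now apply Lemma \ref{lem:phi}(i).
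\end{proof}

\section{A complete intersection}

In this section we show that $\rk_i\bar Z=m_i$.

Write $\psi=\psi^+\psi^-$, where $\psi^+$ is the monic polynomial whose roots are the $d+n$ vertices of the lifted strings. Every $\psi_j$ divides $\psi^+$. Therefore $Z=\psi^-(y_1)\cdots\psi^-(y_d)Z_0$, where $Z_0$ is a scalar multiple of
\begin{equation}\label{eq:Z0}
 \det\bigl((\psi^+/\psi_j)(y_i)\bigr)_{i,j=1}^d\Big/\prod_{i<k}(y_i-y_k).
\end{equation}
The polynomial $Z_0$ is symmetric, of degree at most $n-1$ in each variable. Since $\psi^-\in\cO[y]$ is monic, $Z_0$ has coefficients in $\cO$. Also $\bar Z_0\ne0$ and $\rk_i\bar Z_0=\rk_i\bar Z$.

\begin{definition}
Let $S=\cO[r_0,\ldots,r_{n-1}]$ and $\bar S=\K[r_0,\ldots,r_{n-1}]$, graded by total degree, and put $r(y)=\sum_{k=0}^{n-1}r_ky^k$. Let $\sigma:S\to\cO$ be the linear map that vanishes outside degree $d$ and sends $r_{k_1}\cdots r_{k_d}$ to the coefficient of $y_1^{k_1}\cdots y_d^{k_d}$ in $Z_0$.
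\end{definition}

Thus $\sigma(r(y_1)\cdots r(y_d))=Z_0(y_1,\ldots,y_d)$, and $\rk_i\bar Z$ is the rank of the pairing
\begin{equation}\label{eq:pairing}
 \bar S_i\times\bar S_{d-i}\to\K,\qquad(f,f')\mapsto\bar\sigma(ff').
\end{equation}

\begin{lemma}\label{lem:Pi}
For $1\le p\le n$, the form $\Pi_p=\prod_{m=0}^{\ell_p}r(\tilde c^p_m)$ satisfies $\sigma(\Pi_pS)=0$.
\end{lemma}

\begin{proof}
We may assume $\ell_p<d$. In \eqref{eq:Z0} set $\ell_p+1$ of the variables equal to the vertices of the lifted string $p$. The corresponding rows are supported on the $\ell_p$ columns that belong to the edges of this string. So the determinant vanishes identically in the other variables, while the denominator does not.
\end{proof}

When two strings over $\K$ share a vertex, the reductions of the corresponding $\Pi_p$ have a common factor. We repair this by taking divided differences.

\begin{proposition}\label{prop:ci}
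There are forms $F_1,\ldots,F_n\in\bar S$, of degrees $\ell_1+1,\ldots,\ell_n+1$, that satisfy $\bar\sigma(F_p\bar S)=0$ and have no common zero in $\K^n$ other than $0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction of $F_p$.} Fix $p$ and abbreviate $c_i=c^p_i$. Let $\Sigma$ be the finite set of triples $(k,e,m)$, with $k<p$, $e\in\{1,-1\}\subseteq\Z$ and $m\in\Z$, such that $c_i=c^k_{m+ei}$ for all $i\in\Z$ and the interval $\{m+ei\mid0\le i\le\ell_p\}$ meets $\{0,\ldots,\ell_k\}$. For such a triple,
\begin{equation}\label{eq:contain}
 \{0,\ldots,\ell_k\}\subseteq\{m+ei\mid0\le i\le\ell_p\}.
\end{equation}
Otherwise the left side would contain an end of the right side together with its outer neighbour, contrary to \eqref{eq:max}.

Put $N=|\Sigma|$. If $N=0$, let $F_p=\bar\Pi_p$. In this case \eqref{eq:nbrs} shows that string $p$ shares no vertex with a string $k<p$.

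Suppose $N>0$. By \eqref{eq:nbrs} the partial derivatives of $Q$ at $(c_0,c_1)$ are $c_0-c_2$ and $c_1-c_{-1}$. If both were zero, all edges of the track would coincide. Since some string $k<p$ lies on this track, that would contradict \eqref{eq:max}. So $(c_0,c_1)$ is a smooth point of the conic $Q=0$.

The lifted tracks lie in the valuation ring $\cO'$ of a finite extension of $\K((\varpi))$, and $\cO'$ is complete. By Hensel's lemma there are series $\tilde c_0(u),\tilde c_1(u)\in\cO'[[u]]$, one of which has the form $\tilde c_i(u)=c_i+u$, with the following property. They satisfy $\tilde Q=0$, and as $u$ ranges over the maximal ideal of $\cO'$ they give all points of $\tilde Q=0$ over $\cO'$ that lift $(c_0,c_1)$. Extend them to a track $\{\tilde c_i(u)\}$, with reduction $\{c_i(u)\}$, and put
\[
 \Pi(u)=\prod_{i=0}^{\ell_p}r(\tilde c_i(u)).
\]

The point $(\tilde c^p_0,\tilde c^p_1)$ and the points $(\tilde c^k_m,\tilde c^k_{m+e})$, $(k,e,m)\in\Sigma$, are $N+1$ distinct lifts of $(c_0,c_1)$. Let $u^{(0)},\ldots,u^{(N)}$ be their parameters. By \eqref{eq:contain}, each $\Pi(u^{(h)})$ is divisible by one of $\Pi_1,\ldots,\Pi_p$.

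Let $\tilde F_p$ be the $N$th divided difference of $\Pi(u)$ at $u^{(0)},\ldots,u^{(N)}$. The divided difference of $u^m$ is the complete symmetric polynomial of degree $m-N$ in these points. Hence $\tilde F_p\in S$, and its reduction $F_p$ is the coefficient of $u^N$ in $\prod_{i=0}^{\ell_p}r(c_i(u))$. Since $\tilde F_p$ is an $\F$-linear combination of the $\Pi(u^{(h)})$, Lemma \ref{lem:Pi} gives $\sigma(\tilde F_pS)=0$. Thus $\bar\sigma(F_p\bar S)=0$.

\emph{Step 2: an order of vanishing.} Keep $N>0$. Let $x=c^k_h$ be a vertex of a string $k<p$. The pair $(c_i(u),c_{i+1}(u))$ parametrizes the conic at the smooth point $(c_i,c_{i+1})$. So the order of $c_i(u)-x$ at $u=0$ is the intersection multiplicity there of the conic with the line $y=x$. By \eqref{eq:nbrs}, this is the number of $e\in\{1,-1\}$ with $(c_i,c_{i+1})=(c^k_h,c^k_{h+e})$.

By \eqref{eq:contain}, the map $(i,e)\mapsto(k,e,h-ei)$ is a bijection from the set of such pairs with $0\le i\le\ell_p$ to the set of triples in $\Sigma$ with first entry $k$. Consequently, for any choice of a vertex $x_k$ from each string $k<p$,
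\begin{equation}\label{eq:order}
 \prod_{k<p}\ \prod_{i=0}^{\ell_p}(c_i(u)-x_k)\quad\text{has order exactly $N$ at $u=0$.}
\end{equation}

\emph{Step 3: common zeros.} View a common zero of the $F_p$ as a polynomial $r\in\K[y]$ of degree less than $n$. Suppose by induction on $p$ that $r=r'\prod_{k<p}(y-x_k)$, where $r'\in\K[y]$ and $x_k$ is a vertex of string $k$. Then $F_p(r)$ is a nonzero multiple of $\prod_{i=0}^{\ell_p}r'(c^p_i)$. This follows from \eqref{eq:order} if $N>0$, and from the absence of shared vertices if $N=0$. So $r'$ vanishes at a vertex $x_p$ of string $p$, and the induction continues. In the end $r$ is divisible by a polynomial of degree $n$. Hence $r=0$.
\end{proof}

\begin{corollary}\label{cor:rank}
We have $\rk_i\bar Z=m_i$ for $0\le i\le d$.
\end{corollary}

\begin{proof}
We use standard facts about graded complete intersections \cite{BH}. By Proposition \ref{prop:ci}, the $F_p$ form a regular sequence. So $\bar S/(F_1,\ldots,F_n)$ has Hilbert series $\prod_p(1-\lambda^{\ell_p+1})/(1-\lambda)=\sum_im_i\lambda^i$. This algebra is Gorenstein: its component of degree $d$ has dimension $1$, and multiplication pairs the components of degrees $i$ and $d-i$ perfectly. The functional $\bar\sigma$ is nonzero and factors through the component of degree $d$. Hence \eqref{eq:pairing} has rank $m_i$.
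\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i), (ii): First let $\K$ be algebraically closed, so that $\rho_0=1$. For $d\le1$ all the assertions are immediate from the split decomposition, so assume $d\ge2$. Corollary \ref{cor:rank} and Propositions \ref{prop:lower}, \ref{prop:upper} give
\[
 m_i=\rk_i\bar Z\le\rho_i\le m_i .
\]
This is \eqref{eq:char}. It also shows that $\Gamma_i(M')$ has rank $\dim M'_i$. So in $M'$, as in $V$, the vectors $wv_0$ span the space and the functionals $\pi w'$ span its dual. Since $\phi_{M'}=\phi_V$, the rule $wv_0\mapsto wv_0$ defines an isomorphism of ladders $M'\to V$. This gives (ii).

Now let $\K$ be arbitrary. We change the field as in \cite{IT:sharpen}. The commutant $\mathbb L$ of $\cT$ in ${\rm End}(V)$ is a division algebra, and $\cT={\rm End}_{\mathbb L}(V)$ by the density theorem. Thus $E^*_i\cT E^*_0\cong{\rm Hom}_{\mathbb L}(V^*_0,V^*_i)$. For $i=0$ this algebra is commutative by Lemma \ref{lem:T}. So $\mathbb L\cong E^*_0\cT E^*_0$ is a field of degree $\rho_0$ over $\K$, and $E^*_i\cT E^*_0$ has dimension $\rho_i/\rho_0$ over it. Let $\mathbb L'$ be an algebraic closure of $\mathbb L$. On $V\ot_{\mathbb L}\mathbb L'$ the maps $A,A^*$ generate the full matrix algebra, so they form a tridiagonal pair of shape $\{\rho_i/\rho_0\}$. The case already treated now gives \eqref{eq:char}.

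(iii): Assume $d\ge2$. We first show that a chain satisfies \eqref{eq:ineq} as soon as it avoids a certain finite set of edges. Let its parameters be $\xi_1,\ldots,\xi_d$. By \eqref{eq:zetarec} we have $\zeta_d=\prod_jf_{jj}(\xi_j)$, and each $f_{jj}$ has at most one root. By \eqref{eq:fstd} and \eqref{eq:P}, the sum in \eqref{eq:ineq} is the value of $P_d$ at the parameter of the standard link of level $d$.

We determine the roots of $P_d$. Let $\mathcal I=\{1,\ldots,d\}$ if $\beta\ne-2$, and let $\mathcal I$ consist of the levels with the parity of $d$ if $\beta=-2$. For $j\in\mathcal I$, let $\xi'_j$ be the parameter at level $d$ of the $j$th edge. By \eqref{eq:sum} and \eqref{eq:prod} it is a polynomial of degree $1$ in $\xi_j$. Exchanging the edges at levels $j$ and $d$ preserves the split sequence by Corollary \ref{cor:sym}, so $P_d(\xi'_j)=0$.

Moreover $\deg P_d\le|\mathcal I|$. Indeed, for $\beta=-2$ and $i$ even, $f_{id}=(i/2)^2f_{2d}$ is constant by \eqref{eq:two}. The leading coefficient of $P_d$ is independent of the chain. So $P_d$ is a fixed nonzero multiple of $\prod_{j\in\mathcal I}(\xi-\xi'_j)$ when the $\xi'_j$ are distinct, and therefore always. Thus the second inequality in \eqref{eq:ineq} holds if the chain avoids the edge of the standard link of level $d$.

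Now let $\ell_1,\ldots,\ell_n$ be given. Infinitely many edges occur at each level, and only finitely many strings of a given length contain a given vertex. So by Lemma \ref{lem:edges} we can build a chain from consecutive strings of lengths $\ell_1,\ldots,\ell_n$ that have pairwise disjoint vertex sets and avoid the excluded edges. By Lemma \ref{lem:INT} its split sequence belongs to a tridiagonal system. Applied to this chain, the procedure of Notation \ref{not:strings} returns the lengths $\ell_1,\ldots,\ell_n$. Hence this system has the required shape.
\end{proof}

\bigskip\noindent
{\bf Keywords.} Tridiagonal pair, shape, character formula, six-vertex model, complete intersection.

\noindent
{\bf 2020 Mathematics Subject Classification.} 15A21, 05E30, 17B37, 13H10.

\end{document}
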